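\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{Determining the relative sign of the superconducting gap\\
in 2--leg ladders beyond the RPA--BCS approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether the gap of a superconducting Cu$_2$O$_3$ ladder changes sign
between the bonding and antibonding bands remains unsettled. The
magnetic tests proposed for it rest on approximate treatments of the
interactions. Here we derive a test which follows from a symmetry and
holds for interactions of arbitrary strength in the low energy theory of
the ladder, provided there are gapped quasiparticles. When the Zeeman
energy equals the difference of the two gaps, the nuclear relaxation rate
can have a logarithmic peak only if the gaps have the same sign. We
obtain the low temperature line shapes in closed form. Generically, their
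second moment is $4T^2$ for equal signs and $12T^2$ for opposite signs,
independent of all couplings. For the lattice RPA--BCS model we show that
the peak occurs if and only if the signs are equal, at every temperature
below $T_c$. We also give the resolution required and a corresponding
test for neutron scattering.
\end{abstract}

\maketitle

The ladder compound Sr$_{14-x}$Ca$_x$Cu$_{24}$O$_{41}$ becomes
superconducting under pressure \cite{Uehara}. Theory predicts a nodeless
gap with opposite signs on the bonding and antibonding bands
\cite{Ladder}. We will call this a $d$ gap, and one with equal signs an
$s$ gap. Bulut and Scalapino \cite{BS} compared the two numerically,
using an RPA--BCS susceptibility. They proposed to recognize a $d$ gap by
the absence of a Hebel--Slichter peak for $^{63}$Cu, by a weak
suppression of the transverse relaxation rate, and by a neutron
resonance. A $^{63}$Cu peak was later observed \cite{Fujiwara}. However,
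this does not settle the sign, because intraband scattering can produce a
peak in either case \cite{Parish}. Conversely, antiferromagnetic
fluctuations can remove the peak of an $s$ gap \cite{Cavanagh}, and a
resonance--like feature can occur without a sign change \cite{Onari}.
Sharper criteria, which isolate the interband coherence factor, have been
developed for the iron based superconductors \cite{Parker,Masuda,HAEM}.
These still take the coherence factor from BCS or Eliashberg theory. For
a ladder this is a serious restriction, since even the RPA differs
significantly from the exact spin response where the latter is known
\cite{EK}.

Here we obtain a criterion which needs neither approximation within a
ladder. We show that the sign of each gap is a parity quantum number of
the exact quasiparticle. This gives a selection rule for interband spin
flips, which can be observed by aligning the two gap edges with a
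magnetic field. The resulting predictions,
Eqs.~(\ref{eq:moment}) and (\ref{eq:three}), contain no interaction
parameters.

Several ingredients are known. The symmetry we use was formulated for the
one--band reduced BCS hamiltonian by Tsuchiya {\it et al.}, who applied
it to the amplitude mode \cite{Tsuchiya}. A many--body selection rule for
optical pair creation was given by Ahn and Nagaosa \cite{Ahn}. Our low
temperature expansion follows the treatment of Haldane chains by Sagi and
Affleck \cite{Sagi}, in which Bessel function rates and field induced
branch crossings appear. The logarithm is the analog of the difference
gap singularity in tunneling \cite{Nicol}, and the loss of the
Hebel--Slichter peak for mismatched gaps is discussed in
Ref.~\cite{Sherpa}. To our knowledge, the relation between the relative
sign and the exact interband amplitude, and the tests which follow from
it, are new.

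We label the four fermi points by $\alpha=(r,j)$, where $r=\pm$ and
$j=a,b$ denotes the antibonding or bonding band. The fermi momenta
$K_\alpha=rk_j$ are taken to be incommensurate. We write the electron
operators as $c_{j\sigma}(x)=\sum_r e^{irk_jx}\psi_{rj\sigma}(x)$ and
introduce the Nambu spinors
$\Psi_{rj}=(\psi_{rj\uparrow},\psi^\dagger_{-r,j\downarrow})^T$. With
$\hbar=k_B=1$, the low energy hamiltonian is
\begin{equation}
H=\sum_{r,j}\int dx\,\Psi^\dagger_{rj}
\left(-irv_j\tau_3\partial_x+D_j\tau_1\right)\Psi_{rj}
+\sum_{1234}V_{1234}\int dx
:\!\psi_1^\dagger\psi_2^\dagger\psi_3\psi_4\!: .
\label{eq:H}
\end{equation}
Here each numerical index stands for $(r,j,\sigma)$, normal ordering
refers to the fermi sea, and the momentum cutoff is symmetric about each
fermi point. The real constants $D_j$ are the pair fields of the
neighboring ladders. The couplings $V$ conserve momentum and are
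invariant under spin rotations, time reversal, inversion $x\to-x$ and
exchange of the legs. Otherwise they are arbitrary, as are $v_a$ and
$v_b$. In particular, the gaps may be generated mainly by $V$. Momentum
conservation implies that the differences $J_j=N_{+j}-N_{-j}$ between the
numbers of right and left movers are conserved. We will denote by $p$ the
momentum carried by the slow fields $\psi$.

We consider a fully gapped superconducting phase of $H$, and assume the
following about its spectrum.

(i) The ground state $|0\rangle$ is a nondegenerate singlet with a gap
above it. Energies are measured from this state.

(ii) Each $\Psi_\alpha^\dagger$ creates, with nonzero weight, an isolated
band of spin--1/2 quasiparticles, which is degenerate only in spin at
given $J_a,J_b$. Its spin up states $|\alpha,p\rangle$ have energies
$E_j(p)=\Delta_j+p^2/2m_j+\cdots$ with $\Delta_j,m_j>0$. Energies and
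matrix elements are analytic near $p=0$. For each leg parity, these band
minima are the only states at the bottom of the half--integer spin
spectrum.

Taking $\Delta_a\ge\Delta_b$ for definiteness, we define
\begin{equation}
h_0=\Delta_a-\Delta_b,\qquad
\overline\Delta=(\Delta_a+\Delta_b)/2 .
\end{equation}

(iii) For every multiplet of energy $E$ and spin $S\ge1$, $E-Sh_0$
exceeds $\overline\Delta$ by a fixed positive amount.

\noindent
The last condition says that a field $h_0$ leaves the quasiparticles as
the dominant source of relaxation. For $V=0$ and $D_j\neq0$, all three
conditions hold when $h_0<2\Delta_b/3$.

Now consider the unitary transformation $\Pi$, with $\Pi^2=1$, defined by
\begin{equation}
\Pi\,\Psi_\alpha(x)\,\Pi=\tau_1\Psi_\alpha(-x).
\label{eq:Pi}
\end{equation}
The first term of Eq.~(\ref{eq:H}) is invariant, since both $\tau_3$ and
$\partial_x$ change sign. For the second term, note that $\Pi$ sends
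$\psi_{rj\sigma}(x)$ to $\psi^\dagger_{-r,j,-\sigma}(-x)$. It is
therefore the product of inversion, the interchange of the two spin
directions, and the map $\psi\leftrightarrow\psi^\dagger$. Inversion is a
symmetry of the interaction. So is the spin interchange, which is a spin
rotation times a gauge transformation. The third map preserves the fermi
sea and gives
\begin{equation}
:\!\psi_1^\dagger\psi_2^\dagger\psi_3\psi_4\!:\ \longrightarrow\
:\!\psi_1\psi_2\psi_3^\dagger\psi_4^\dagger\!:\ =\
:\!\psi_4^\dagger\psi_3^\dagger\psi_2\psi_1\!: ,
\end{equation}
so that it replaces each monomial by its adjoint. Time reversal, combined
with inversion and a spin rotation, is an antiunitary symmetry taking
$\psi_{rj\sigma}(x)$ to $\psi_{rj\sigma}(-x)$. Hence the $V_{1234}$ can be
taken real, and the third map sends the interaction to its hermitian
conjugate, which is itself. Thus $[\Pi,H]=0$ for every allowed $V$.

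The operator $\Pi$ commutes with $S^z$ and $J_j$ and reverses $p$. By (i)
we may choose $\Pi|0\rangle=|0\rangle$, and by (ii)
\begin{equation}
\Pi|\alpha,0\rangle=s_j|\alpha,0\rangle,\qquad s_j=\pm1 .
\end{equation}
This parity is independent of $r$ because $\Pi$ commutes with inversion.
To identify it, let
$\phi_\alpha(p)=\langle0|\Psi_\alpha(0)|\alpha,p\rangle$.
Equation~(\ref{eq:Pi}) gives $\phi_\alpha(0)=s_j\tau_1\phi_\alpha(0)$. The
residue of the exact Nambu Green's function at $p=0$, $\omega=\Delta_j$
is therefore
\begin{equation}
\phi_\alpha(0)\phi_\alpha^\dagger(0)
=\frac{Z_j}{2}\,(1+s_j\tau_1),\qquad Z_j>0 .
\end{equation}
The sign of the anomalous part of this residue is what is meant by the
sign of the gap, and for $V=0$ it is the sign of $D_j$. Hence $s_as_b=+1$
for an $s$ gap and $s_as_b=-1$ for a $d$ gap.

Let ${\bf S}_{e}={\bf S}_1+{\bf S}_2$ and ${\bf S}_{o}={\bf S}_1-{\bf
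S}_2$ be the even and odd combinations of the two Cu spins on the rung at
$x=0$. The odd combination connects the two bands \cite{Vertex},
\begin{equation}
S_o^z=\frac12\sum_{\alpha,\beta}
\Psi_\beta^\dagger(0)\Psi_\alpha(0)+{\rm h.c.},
\label{eq:So}
\end{equation}
where from now on $\alpha$ is an antibonding and $\beta$ a bonding fermi
point. The exact amplitudes which replace the BCS coherence factor are
\begin{equation}
F_{\alpha\beta}(p,p')=
\langle\beta,p'|\Psi_\beta^\dagger(0)\Psi_\alpha(0)|\alpha,p\rangle ,
\end{equation}
with states normalized to $2\pi\delta(p-p')$. By the Wigner--Eckart
theorem, $F_{\alpha\beta}$ is also the spin flip matrix element of
$S_o^-$. We fix the phases near $p=0$ by requiring
$(1,s_j)\cdot\phi_\alpha(p)>0$, and similarly for $\beta$.
Equation~(\ref{eq:Pi}) then gives
$\Pi|\alpha,p\rangle=s_a|\alpha,-p\rangle$ and
$\Pi|\beta,p\rangle=s_b|\beta,-p\rangle$. Since
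$\Psi_\beta^\dagger(0)\Psi_\alpha(0)$ commutes with $\Pi$,
\begin{equation}
F_{\alpha\beta}(p,p')=s_as_b\,F_{\alpha\beta}(-p,-p').
\label{eq:rule}
\end{equation}
This is the selection rule. {\it For a $d$ gap, all four interband
amplitudes vanish at the gap edges, whatever the interaction.} More
generally, let $n$ be the lowest degree occurring in their Taylor series.
Then
\begin{equation}
s_as_b=(-1)^n .
\label{eq:n}
\end{equation}
The generic values are $n=0$ for an $s$ gap and $n=1$ for a $d$ gap.
Larger values require all of the leading allowed coefficients to vanish
accidentally.

We now turn to the relaxation rate $T_1^{-1}$. A magnetic field adds
$-hS^z$ to $H$, with $h=g\mu_BB$. This term commutes with $H$, so it
shifts the levels without changing any matrix element. Neglecting the
nuclear Larmor frequency, we define
$W_\nu(h)=\int dt\,\langle S_\nu^+(t)S_\nu^-(0)\rangle$ for $\nu=e,o$. As
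in Ref.~\cite{BS}, a $^{63}$Cu nucleus couples to $A_{\rm Cu}{\bf S}_1$
and a rung $^{17}$O nucleus to $A_{\rm O}{\bf S}_e$. Leg parity removes
the cross correlations, so the two rates are $A_{\rm Cu}^2(W_e+W_o)/8$
and $A_{\rm O}^2W_e/2$. The interband part is then measured by
\begin{equation}
R(h)\equiv\left(\frac1{T_1}\right)_{\rm Cu}
-\left(\frac{A_{\rm Cu}}{2A_{\rm O}}\right)^2
\left(\frac1{T_1}\right)_{\rm rung}
=\frac{A_{\rm Cu}^2}{8}\,W_o(h),
\label{eq:R}
\end{equation}
where the ratio of hyperfine constants can be obtained from the Knight
shifts.

In terms of the zero field energies $E_i$, the spin projections $M_i$ and
the partition function ${\cal Z}$,
\begin{equation}
W_o(h)=\frac{2\pi}{\cal Z}\sum_{i,f}e^{-(E_i-hM_i)/T}
|\langle f|S_o^-|i\rangle|^2\,\delta(E_i-E_f-h).
\end{equation}
We take $T\to0$ at fixed
\begin{equation}
z=(h-h_0)/2T .
\end{equation}
The states $i$ and $f$ have the same energy in the field. If either has
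$S\ge1$, this energy exceeds $\overline\Delta$ by a finite amount,
according to (iii). Two singlets are not connected by $S_o^-$. In the
remaining case both states have spin 1/2, their leg parities are
opposite, and their common energy is $(E_i+E_f)/2\ge\overline\Delta$. By
(ii), this bound is approached only at the quasiparticle band minima.
Other thermal excitations cancel against ${\cal Z}$, apart from collision
terms proportional to their exponentially small density. As in
Ref.~\cite{Sagi}, we keep the leading term of this dilute gas expansion.
It is $W_o(h)=w(h)+w(-h)$, with
\begin{equation}
w(h)=\frac1{2\pi}\sum_{\alpha,\beta}\int dp\,dp'\,
|F_{\alpha\beta}(p,p')|^2\,e^{-[E_a(p)+E_b(p')]/2T}\,
\delta\big(E_a(p)-E_b(p')-h\big).
\label{eq:w}
\end{equation}
Thus $w(h)$ is a line centered near $h_0$, where the spin up antibonding
edge crosses the spin down bonding edge. Its mirror image $w(-h)$ is
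negligible there if $h_0\gg T$.

Substituting $p=2\sqrt{m_aT}\,u$ and $p'=2\sqrt{m_bT}\,u'$ gives
$\sum|F_{\alpha\beta}|^2=T^nP(u,u')+O(T^{n+1})$, where $P$ is a nonzero,
nonnegative homogeneous polynomial of degree $2n$. To leading order in
$T$,
\begin{equation}
w=\frac{\sqrt{m_am_b}}{\pi}\,T^ne^{-\overline\Delta/T}
\int du\,du'\,P(u,u')\,e^{-u^2-u'^2}\,\delta(u^2-u'^2-z).
\label{eq:scale}
\end{equation}
Together with Eq.~(\ref{eq:n}), this determines the sign even in
nongeneric cases: the power of $T$ in the prefactor is even for an $s$
gap and odd for a $d$ gap.

In the generic cases, $P=C_0$ for $n=0$ and
$P=2C_au^2+2C_bu'^2+C'uu'$ for $n=1$, with $C_a,C_b\ge0$. The $C'$ term
integrates to zero. For $z>0$ we set $u=\pm\sqrt z\cosh\theta$ and
$u'=\sqrt z\sinh\theta$, which reduces the integral over the other terms
to $\int d\theta\,P\,e^{-z\cosh2\theta}$. For $z<0$ the roles of $u$ and
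$u'$ are interchanged. In terms of modified Bessel functions, we find
\begin{align}
w_s(h)&=\frac{\sqrt{m_am_b}}{\pi}\,e^{-\overline\Delta/T}\,
C_0\,K_0(|z|),
\label{eq:ws}\\
w_d(h)&=\frac{\sqrt{m_am_b}}{\pi}\,T\,e^{-\overline\Delta/T}
\left[C_a\,G(z)+C_b\,G(-z)\right],
\label{eq:wd}
\end{align}
where
\begin{equation}
G(z)=|z|K_1(|z|)+zK_0(|z|).
\end{equation}
For $V=0$ one has $m_j=\Delta_j/v_j^2$, $C_0=4$ and $C_j=2/\Delta_j$.
Interactions change these constants but not the functions $K_0$ and $G$.
The $s$ line diverges as $-\ln|h-h_0|$. The $d$ line is continuous, with
$G(0)=1$, and it carries an extra power of $T$.

The unknown constants can be eliminated altogether. On the whole real
axis, $K_0(|z|)$, $z^2K_0(|z|)$ and $|z|K_1(|z|)$ each integrate to
$\pi$, while $|z|^3K_1(|z|)$ integrates to $3\pi$. The odd term in $G$
does not contribute to even moments. The normalized second moments of the
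lines (\ref{eq:ws}) and (\ref{eq:wd}) are therefore
\begin{equation}
\big\langle(h-h_0)^2\big\rangle=
\begin{cases}
4T^2 & \text{for an $s$ gap,}\\
12T^2 & \text{for a $d$ gap.}
\end{cases}
\label{eq:moment}
\end{equation}

In a real sample the gaps will vary from place to place, so it is useful
to have a test which survives such broadening. Carrying out the $u$
integral first in Eq.~(\ref{eq:scale}), with $P=2u^2$, gives
\begin{equation}
e^zG(z)=2\int du'\,e^{-2u'^2}\sqrt{\max(u'^2+z,\,0)} ,
\end{equation}
which increases with $z$. Hence $G(z)\le e^yG(z+y)$ for all $y>0$.
Applying this to each term of $w_d(h)+w_d(-h)$, we find for a generic $d$
gap
\begin{equation}
R(h)\le e^{\eta/2T}\left[R(h+\eta)+R(h-\eta)\right],\qquad\eta>0 .
\label{eq:three}
\end{equation}
This inequality is linear in $R$ and contains no parameter of the ladder.
It therefore remains true after averaging Eq.~(\ref{eq:wd}) over any
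field independent distribution of gaps, masses and amplitudes.

A generic $s$ gap violates Eq.~(\ref{eq:three}) at a modest resolution.
Suppose that the local values of $h_0$ lie within $\pm0.2T$ of a field
$h\gg T$, and take $\eta=2T$. Every component of the line then has
$|z|\le0.1$. In units of its own amplitude, it contributes at least
$K_0(0.1)\simeq2.43$ to the left side. Since $K_0$ is convex, it
contributes at most $e[K_0(0.9)+K_0(1.1)]\simeq2.32$ to the right side.
At this resolution, measurements at three fields and one temperature
distinguish the two gaps.

So far we have used linearized bands and low temperatures. Both
restrictions, as well as the assumption of generic amplitudes, can be
removed for the lattice RPA--BCS model of Ref.~\cite{BS}. There
\begin{equation}
\varepsilon_{\bf k}=-2t\cos k_x-t_\perp\cos k_y-\mu,\qquad
\Delta_{\bf k}=\frac{\Delta_0}2(\cos k_x-\cos k_y),
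\label{eq:lattice}
\end{equation}
with $k_y=0$ for band $b$ and $k_y=\pi$ for band $a$. The $s$ gap is
$|\Delta_{\bf k}|$, and $\chi=\chi_0/(1-\overline U\chi_0)$. Let
$E_{\bf k}$ and $\hat{\bf n}_{\bf k}$ be the length and direction of the
vector $(\varepsilon_{\bf k},\Delta_{\bf k})$. With a quasiparticle spin
splitting $h$, which includes any exchange field, the transverse
susceptibility is
\begin{equation}
\chi_0({\bf q},\omega)=\frac1N\sum_{\bf k}\sum_{\lambda,\lambda'=\pm}
\frac{1+\lambda\lambda'\,\hat{\bf n}_{\bf k}\cdot\hat{\bf n}_{\bf k+q}}4\,
\frac{f(\xi')-f(\xi)}{\omega-(\xi'-\xi)+i0}.
\end{equation}
Here $f$ is the fermi function, $\xi=\lambda E_{\bf k}-h/2$ and
$\xi'=\lambda'E_{\bf k+q}+h/2$. At $\omega=0$ and $T>0$ the last factor
is smooth and positive. For any $\overline U\ge0$ below the magnetic
instability, $1-\overline U\chi_0({\bf q},0)$ is thus a smooth function
with values in $(0,1]$. For $h<\Delta_a+\Delta_b$, only terms with
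$\lambda=\lambda'$ contribute to ${\rm Im}\,\chi/\omega$ at $q_y=\pi$ and
$\omega\to0$. We again obtain $W_o=w(h)+w(-h)$, now with
\begin{equation}
w(h)=\frac1{2\pi}\int dk\,dk'\,
\frac{1+\hat{\bf n}_a(k)\cdot\hat{\bf n}_b(k')}
{2\,[1-\overline U\chi_0({\bf q},0)]^2}\;
f(1-f)\,\delta\big(E_a(k)-E_b(k')-h\big),
\label{eq:wrpa}
\end{equation}
where ${\bf q}=(k-k',\pi)$ and $f$ is evaluated at $(E_a+E_b)/2$.

This integral can be singular only at stationary points of
$E_a(k)-E_b(k')$. At $h=h_0$ these are the four saddle points formed by
the band minima \cite{Edges}. To locate the minima, set
$\kappa=\Delta_0/4t$. According to Eq.~(\ref{eq:lattice}),
$\Delta_{\bf k}+\kappa\varepsilon_{\bf k}$ is constant along each band,
and equals the signed gap $\Delta_j^F$ at its fermi point. Thus
$(\varepsilon_{\bf k},\Delta_{\bf k})$ moves on a straight line, whose
closest point to the origin is
\begin{equation}
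(\varepsilon,\Delta)=\frac{\Delta_j^F}{1+\kappa^2}\,(\kappa,1).
\end{equation}
For the $d$ gap these two vectors are exactly antiparallel, in spite of
the band curvature. The numerator in Eq.~(\ref{eq:wrpa}) then vanishes
quadratically at the saddle points, and $w$ is continuous. For the $s$
gap the second component is reversed in band $b$, and
$(1+\hat{\bf n}_a\cdot\hat{\bf n}_b)/2=1/(1+\kappa^2)$. Each saddle point
gives a logarithm as in Eq.~(\ref{eq:ws}), so that
$w=-L\ln|h-h_0|+O(1)$ with
\begin{equation}
L_d=0,\qquad
L_s\ge\frac{4\sqrt{m_am_b}}{\pi(1+\kappa^2)}\,
f(\overline\Delta)\,[1-f(\overline\Delta)]>0 .
\label{eq:L}
\end{equation}
In this model, then, the peak occurs if and only if the gap keeps its
sign. This is true at every $0<T<T_c$ and every stable $\overline U$,
with the gaps evaluated at the given temperature and field. The intraband
gap edges coincide only at $h=0$, so for $h_0\ne0$ the peak can be sought
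in the $^{63}$Cu rate alone. The parameters of Ref.~\cite{BS}, namely
$k_a=0.25\pi$, $k_b=0.6\pi$ and $\Delta_a^F=3.5T_c$, give
$|\Delta_b^F|\simeq2.7T_c$ and $h_0\simeq0.8T_c$ at low temperature. For
$T_c=12$~K and $g=2$, this is a field of about 7~tesla.

The value $n=1$ can also be established in a case where the RPA is
inaccurate. A lightly doped ladder with weak repulsion flows to the
strongly coupled SO(6) Gross--Neveu model and a decoupled charge mode
\cite{SO6,EK}. Here $v_a=v_b$ and $h_0=0$, so that the line is centered
at zero field. The SO(6) symmetry leaves the $d$ pair field invariant,
and contains rotations of $\Psi_{+a}$ into $\tau_3\Psi_{+b}$. The
corresponding conserved density is $\Psi_{+b}^\dagger\tau_3\Psi_{+a}$.
Its current is proportional to $\Psi_{+b}^\dagger\Psi_{+a}$, which is one
of the terms in Eq.~(\ref{eq:So}). Between quasiparticles of equal
momentum, the matrix element of a conserved current is that of the charge
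times the group velocity. Hence $F_{+a,+b}(p,p)\propto p/m$ at small $p$,
with a nonzero coefficient, and $n=1$.

The selection rule applies to inelastic neutron scattering as well. In
zero field, a neutron can convert a thermally excited bonding
quasiparticle into an antibonding one. This produces a weak band near
$\omega=h_0$ at the wavevectors ${\bf Q}=(K_\alpha-K_\beta,\pi)$. To
leading order in the density,
\begin{equation}
S({\bf Q},\omega)\propto\int dp\,|F_{\alpha\beta}(p,p)|^2\,
e^{-E_b(p)/T}\,\delta\big(\omega-E_a(p)+E_b(p)\big).
\end{equation}
Unlike the pair creation threshold, this process has a single particle in
the final state, so it is not reshaped by the binding of two
quasiparticles. Let $F_{\alpha\beta}(p,p)\propto p^{\,l}$ at small $p$.
Equation~(\ref{eq:rule}) gives $(-1)^l=s_as_b$. For $m_a\neq m_b$ we have
$\omega-h_0\propto p^2$, so the edge of the band varies as
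$|\omega-h_0|^{l-1/2}$. Generically this is an inverse square root for an
$s$ gap and a square root for a $d$ gap. The edge need not be resolved.
The uniform susceptibility of the dilute gas obeys
$T\chi_u\propto\sum_j\int dp\,e^{-E_j(p)/T}$, so that the integrated
intensity $I({\bf Q})$ of the band satisfies
\begin{equation}
\frac{I({\bf Q})}{T\chi_u}\propto T^{\,l}\qquad(T\to0).
\label{eq:neutron}
\end{equation}
The activation factors cancel in this ratio. It generically tends to a
constant for an $s$ gap and vanishes linearly for a $d$ gap.

We note the limits of these results. Equation~(\ref{eq:rule}) is exact
for the hamiltonian (\ref{eq:H}) under conditions (i) and (ii). The line
shapes also use (iii) and the leading term of the dilute gas expansion,
and collisions will round the logarithm on an exponentially small scale.
Band curvature and momentum dependent couplings break $\Pi$. Power
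counting suggests that they can give a $d$ gap a residual logarithm of
relative weight $(\Delta/E_F)^2$. This is only an estimate, and in the
lattice model above the weight is exactly zero. We have not treated
impurity scattering, spin--orbit coupling, single particle hopping
between ladders, or vortices. The field should be oriented to minimize
orbital effects, and the broadening from these sources must be small
compared to $T$.

To summarize, the relative sign of the gaps of a 2--leg ladder is the
relative parity of its two quasiparticles, for arbitrary interactions in
the low energy theory. A sign change therefore forbids interband spin
flips at the gap edges. At the field $g\mu_BB=|\Delta_a-\Delta_b|$, an
$s$ gap generically gives a logarithmic peak in $T_1^{-1}$, while a $d$
gap cannot. The interband line, isolated by comparing $^{63}$Cu with rung
$^{17}$O, generically has second moment $4T^2$ or $12T^2$. Three fields
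suffice to tell these apart if the gap difference is large compared to
$T$ and uniform to $\pm0.2T$. In the lattice RPA--BCS model the peak
decides the sign throughout the superconducting phase, and the same
selection rule fixes the edge exponent and temperature dependence of the
thermal interband neutron scattering.

\begin{thebibliography}{99}

\bibitem{Uehara} M. Uehara {\it et al.}, J. Phys. Soc. Jpn. {\bf 65},
2764 (1996).

\bibitem{Ladder} E. Dagotto, J. Riera, and D. J. Scalapino, Phys. Rev. B
{\bf 45}, 5744 (1992); M. Sigrist, T. M. Rice, and F. C. Zhang,
{\it ibid.} {\bf 49}, 12058 (1994); R. M. Noack, S. R. White, and
D. J. Scalapino, Phys. Rev. Lett. {\bf 73}, 882 (1994).

\bibitem{BS} N. Bulut and D. J. Scalapino, arXiv:cond-mat/9609127.

\bibitem{Fujiwara} N. Fujiwara {\it et al.}, Phys. Rev. Lett. {\bf 90},
137001 (2003); arXiv:0908.2845.

\bibitem{Parish} M. M. Parish, J. Hu, and B. A. Bernevig,
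arXiv:0807.4572.

\bibitem{Cavanagh} D. C. Cavanagh and B. J. Powell, arXiv:1912.08425.

\bibitem{Onari} S. Onari, H. Kontani, and M. Sato, Phys. Rev. B {\bf 81},
060504(R) (2010).

\bibitem{Parker} D. Parker, O. V. Dolgov, M. M. Korshunov, A. A. Golubov,
and I. I. Mazin, arXiv:0807.3729.

\bibitem{Masuda} K. Masuda and S. Kurihara, arXiv:0911.0528.

\bibitem{HAEM} P. J. Hirschfeld, D. Altenfeld, I. Eremin, and
I. I. Mazin, arXiv:1507.08317.

\bibitem{EK} F. H. L. Essler and R. M. Konik, arXiv:cond-mat/0607783.

\bibitem{Tsuchiya} S. Tsuchiya, D. Yamamoto, R. Yoshii, and M. Nitta,
arXiv:1804.05577.

\bibitem{Ahn} J. Ahn and N. Nagaosa, arXiv:2108.04846.

\bibitem{Sagi} J. Sagi and I. Affleck, Phys. Rev. B {\bf 53}, 9188
(1996).

\bibitem{Nicol} J. Nicol, S. Shapiro, and P. H. Smith, Phys. Rev. Lett.
{\bf 5}, 461 (1960).

\bibitem{Sherpa} P. Sherpa {\it et al.}, arXiv:2510.23800.

\bibitem{Vertex} Eliminating the states beyond the cutoff renormalizes
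the spin operator. At a given wavevector its leading terms are
$\psi_\beta^\dagger\sigma^z\psi_\alpha$ and
$\psi_{-\alpha}^\dagger\sigma^z\psi_{-\beta}$, where $-\alpha=(-r,j)$.
Hermiticity and inversion make their coefficients complex conjugates, and
time reversal with inversion makes them real. Each term of
Eq.~(\ref{eq:So}) is thus multiplied by a real constant, which can be
absorbed into $F_{\alpha\beta}$.

\bibitem{Edges} We assume that the minimum of each $E_j(k)$ lies inside
the band, as it does for the parameters of Ref.~\cite{BS}. The only other
stationary points are $k=0$ and $\pi$. We exclude the accidental case in
which a van Hove singularity involving one of them falls exactly at
$h_0$.

\bibitem{SO6} H.-H. Lin, L. Balents, and M. P. A. Fisher, Phys. Rev. B
{\bf 58}, 1794 (1998); H. J. Schulz, arXiv:cond-mat/9808167.

\end{thebibliography}
\end{document}
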